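# Blind Demixing Takes a Constant Number of Samples per Unknown, Whatever the Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $s$ messages of length $N$ from $m$ samples of a sum of convolutions. Each message is encoded by a Gaussian matrix and sent through its own unknown channel with $K$ taps. Existing efficient methods lose logarithmic factors and need channels with a nearly flat spectrum. For arbitrary channels, their guarantees require order $sKN$ samples. We give a polynomial-time algorithm that succeeds once $m\ge Cs(K+N)$, which is optimal up to the constant. One draw of the codes works for all messages and channels simultaneously, with no incoherence condition and no bound on the power imbalance between users. The method resembles the truncation of Chen and Candès in one respect: it caps the singular values of a matrix of shifted residuals, so that no small part of the spectrum can control an update. Under adversarial noise, the error at most frequencies is within a constant factor of the noise level.

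## 1 Introduction

### 1.1 Problem formulation

Suppose that $s$ users transmit at once. User $i$ encodes a message $x_i\in\mathbb C^N$ with a known matrix $C_i\in\mathbb C^{m\times N}$, and the codeword passes through an unknown filter $h_i\in\mathbb C^K$. The receiver observes
$$\sum_{i=1}^s h_i\circledast C_ix_i+\text{noise},$$
where $\circledast$ is circular convolution of length $m$. *Blind demixing* asks for all pairs $(h_i,x_i)$, each up to a scalar. The case $s=1$ is blind deconvolution. As in [2–7], the codes are Gaussian: their entries are independent $\mathcal{CN}(0,1/m)$.

View $h_i$ as a polynomial of degree less than $K$, and put $z_j=e^{-2\pi\mathrm i j/m}$. Stack the unknowns into the vector polynomial
$$X(z)=\big(h_1(z)x_1,\dots,h_s(z)x_s\big)\in\mathbb C^n,\qquad n=sN.$$
After a unitary Fourier transform, the data become
$$y=\mathcal AX+\eta,\qquad (\mathcal AX)_j=m^{-1/2}a_j^*X(z_j),\qquad 1\le j\le m, \tag{1}$$
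with independent $a_j\sim\mathcal{CN}(0,I_n)$ and a noise vector $\eta$.

A *block subspace* of $\mathbb C^n$ has the form $V_1\oplus\dots\oplus V_s$ with $V_i\subseteq\mathbb C^N$. The *block rank* of a polynomial is the least dimension of a block subspace containing its values. We treat every $X$ of degree less than $K$ and block rank at most $r\le n$. Blind demixing is covered by $r=s$. Taking $r<s$ covers an unknown set of $r$ active users.

**Notation.** $\mathcal P_d$ is the space of scalar polynomials of degree less than $d$, identified with $\mathbb C^d$. For a vector or matrix polynomial $F$, $\|F\|$ is the Euclidean norm of all its coefficients. If $\deg F<d\le m$, then
$$\|F\|^2=\frac1m\sum_j\|F(z_j)\|_{\rm F}^2,\qquad \|F(z)\|_{\rm F}^2\le d\,\|F\|^2\quad(|z|=1). \tag{2}$$
For matrix polynomials, $\mathcal A$ acts column by column, and block rank refers to the values of all columns. The letters $c,C,c_0,c_1$ denote positive universal constants.

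### 1.2 Convex and nonconvex optimization

The problem has $s(K+N-1)$ degrees of freedom. Earlier guarantees also depend on the coherence
$$\mu^2=\max_{i,j}\frac{|h_i(z_j)|^2}{\|h_i\|^2}\in[1,K].$$

Ahmed, Recht and Romberg [2] introduced nuclear norm minimization for $s=1$, and Ling and Strohmer [3] extended it to several users. Jung, Krahmer and Stöger [4] obtained the best published bound for demixing that we know, of order
$$s\,(K\log K+\mu^2N)\log^3m,$$
with a somewhat stronger notion of coherence.

Gradient methods are faster. For one user they need order $\mu^2(K+N)\log^2m$ samples [5]; see also [8]. For several users, the bounds in [6, 7] are in addition quadratic in $s$ and polynomial in the ratio between the strongest and weakest user. Recent work on modulated codes [9] has similar dependences.

All these results fix the signal before the codes are drawn. They also give nothing useful for a moving-average filter. There $\mu^2=K$, so the conditions exceed $sKN$, the number of unknowns in the lifted linear system. To our knowledge, it has been open whether an efficient algorithm can demix arbitrary channels from $O(s(K+N))$ samples.

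### 1.3 This paper: Truncated Spectral Dilation

Chen and Candès [1] reached the optimal sample size in phase retrieval by removing terms whose size is out of line with a scale estimated from the data. After this truncation, no small group of samples can steer an update, and a uniform regularity condition holds.

Our problem has no single scale. The residual may vary exponentially across frequencies, and its profile changes as strong users are cancelled. We truncate singular values, which has a similar effect. The resulting method, *Truncated Spectral Dilation* (TSD), maintains a block-diagonal matrix $\Sigma\succeq I$ whose large eigenvalues mark likely message directions. It repeats two steps.

1. **Truncated spectral step.** Form the residuals of $K$ shifts of the received signal, cap the singular values of this matrix, and extract $r$ directions.
2. **Dilation and shrinkage.** Double $\Sigma$ along these directions, then shrink it so that $\Sigma-I$ keeps rank $O(r)$.

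### 1.4 Main results

Fix $\theta\in(0,1/10]$. Our sample size condition is
$$m\ge c_0\,\theta^{-3}\,r\,\big(K+N+\log(1+s/r)\big). \tag{3}$$
For $r=s$ and constant $\theta$, it reads $m\ge Cs(K+N)$. The algorithm has one further parameter, a truncation level $\nu>0$.

**Theorem 1 (Exact recovery).** *Let $\theta=1/10$ and assume (3). With probability at least $1-e^{-cm}$, the following holds simultaneously for all nonzero $X$ of block rank at most $r$ and all $\epsilon\in(0,1)$. The data $y=\mathcal AX$ are nonzero, and TSD with $\nu=128^{-K}\epsilon\|y\|$ stops after $O(K+\log(1/\epsilon))$ iterations. Its output obeys*
$$\|\widehat X-X\|\le\epsilon\|X\|.$$

Each iteration uses a polynomial number of arithmetic operations and eigendecompositions of matrices of order at most $\max(m,n)$. A best rank-one approximation of the $i$th block of $\widehat X$ yields $(h_i,x_i)$. A weak user only requires a smaller $\epsilon$, so power imbalance has no effect on the sample size.

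TSD also returns an estimate $\widetilde X_j$ of $X(z_j)$ at each frequency.

**Theorem 2 (Stability).** *Assume (3). With probability at least $1-e^{-c_1\theta^2m}$, the following holds simultaneously for all $X$ of block rank at most $r$, all $\eta\in\mathbb C^m$ and all positive $\nu\ge100\,\theta^{-1/2}\|\eta\|$. TSD stops after at most $8\theta^{-1}\log(1+\|X\|^2/\nu^2)$ updates, and*
$$\|\widetilde X_j-X(z_j)\|\le\sqrt2\,\nu\quad\text{for all but }7\theta m\text{ indices }j, \tag{4}$$
$$\|\widehat X-X\|\le2\cdot32^K\nu. \tag{5}$$

Section 5 turns (4) into a dimension-free error bound for each message. The next result shows that the sample size is optimal for demixing. It also shows that exponential noise amplification in (5) cannot be avoided in general.

**Theorem 3 (Lower bounds).**

*(a) If $m<s(K+N-1)$, then for every choice of codes two distinct demixing signals produce the same data.*

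*(b) Let $2\le N\le m$. With probability at least $1-2e^{-m}$, there is a nonzero single-user signal with*
$$\|\mathcal AX\|\le C\sqrt K\exp\!\big(-(K-1)(N-1)^2/m^2\big)\,\|X\|.$$

When $K\asymp N\asymp m$, part (b) says that noise of relative size $e^{-cK}$ can erase a signal completely.

For one user and generic subspaces, identifiability from $O(K+N)$ samples was known [10, 11], without an efficient algorithm. For nuclear norm minimization under adversarial noise, the Euclidean error bounds discussed in [12] assume incoherence, and they either carry a dimension factor or scale as the square root of the noise level. Bound (4) uses a weaker metric but has none of these restrictions.

Several of our ingredients are borrowed. Multiplying the data by an auxiliary polynomial is familiar from cross-relation methods [13] and Welch–Berlekamp decoding [14]. The update of $\Sigma$ is a space dilation in the sense of Shor [15], and the residual comes from reweighted least squares [16]. The shrinkage and its amortized analysis are a multiplicative version of Frequent Directions [17].

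## 2 Algorithm: Truncated Spectral Dilation

Let $\mathcal H=\mathcal P_{2K}\otimes\mathbb C^n$, and let $\mathcal A^*$ be the adjoint of $\mathcal A:\mathcal H\to\mathbb C^m$. An $n\times n$ matrix acts on $\mathcal H$ coefficient by coefficient.

### 2.1 Truncated spectral step

Define the $m\times K$ matrices $Y_{jk}=z_j^ky_j$ and $E_{jk}=z_j^k\eta_j$, for $0\le k<K$. In the time domain, the columns of $Y$ are shifts of the received signal. For every multiplier $\Lambda\in\mathcal P_K$,
$$Y\Lambda=\mathcal A(\Lambda X)+E\Lambda,\qquad \|E\|_{\rm F}=\sqrt K\|\eta\|. \tag{6}$$
So $Y\Lambda$ is a data vector for the same messages, with the channels reshaped by $\Lambda$.

Given $\Sigma$, set
$$H=\Sigma-I,\qquad G=I_m+\mathcal AH\mathcal A^*,\qquad M=G^{-1/2}Y.$$
Then $\|M\Lambda\|^2$ is the optimal value of the ridge regression of $Y\Lambda$ on the directions in the range of $H$. We truncate and back-project:
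$$\overline M=M(M^*M+\nu^2I)^{-1/2},\qquad \Gamma=\Sigma^{1/2}\mathcal A^*G^{-1/2}\overline M. \tag{7}$$
Each singular value $\sigma$ of $M$ becomes $\sigma/\sqrt{\sigma^2+\nu^2}\le1$.

Finally, choose a block-diagonal orthogonal projector $P$ of rank $r$ that maximizes $\|P\Gamma\|_{\rm F}$. To compute it, form $\sum vv^*$ over all coefficient vectors $v\in\mathbb C^n$ of the columns of $\Gamma$. Then take the $r$ leading eigenvectors among the diagonal blocks of this sum.

### 2.2 Dilation, shrinkage and read-out

> **Algorithm 1 (TSD).**
>
> **Initialize** $\Sigma=I_n$ and $R=\lceil8r/\theta\rceil$.
>
> **Loop:**
> 1. Compute $H$, $G$, $M$ and $\overline M$. If $\|\overline M\|_{\rm F}^2\le\theta K$, leave the loop.
> 2. Compute $\Gamma$ and $P$, and set $\Sigma'=\Sigma^{1/2}(I+P)\Sigma^{1/2}$.
> 3. Let $\lambda$ be the $(R+1)$st largest eigenvalue of $\Sigma'$, or $\lambda=1$ if $R\ge n$. Obtain the new $\Sigma$ by replacing each eigenvalue $t$ of $\Sigma'$ with $\max(t/\lambda,1)$.
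>
> **Read-out.** Let $\Lambda_1,\dots,\Lambda_K$ be the columns of $\nu(M^*M+\nu^2I)^{-1/2}$, and put $Z_l=H\mathcal A^*G^{-1}Y\Lambda_l$. Return
> $$\widehat X\in\operatorname*{argmin}_{Z\in\mathcal P_K\otimes\mathbb C^n}\sum_l\|Z_l-\Lambda_lZ\|^2,\qquad \widetilde X_j\in\operatorname*{argmin}_{v\in\mathbb C^n}\sum_l\|Z_l(z_j)-\Lambda_l(z_j)v\|^2.$$

Whenever step 1 is executed, $\Sigma$ is block diagonal, $\Sigma\succeq I$ and $\operatorname{rank}H\le R$.

## 3 Why does TSD work?

We measure what remains to be learned through the operator
$$L:\mathcal P_K\to\mathcal H,\qquad L\Lambda=\Lambda\,\Sigma^{-1/2}X.$$
Put $T=L^*L$ and $\overline L=L(T+\nu^2I)^{-1/2}$. Our potential is
$$\Psi(\Sigma)=\frac1K\log\det(I+T/\nu^2)+\frac1R\log\det\Sigma\ \ge0. \tag{8}$$

For intuition, suppose there is no noise and $\mathcal A$ is an isometry on polynomials of small block rank. Then $\Gamma$ behaves like $\overline L$, whose columns take values in the block span of $\Sigma^{-1/2}X$. The projector $P$ finds this span, and dilation lowers the first term of (8).

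Theorem 3(b) shows that $\mathcal A$ is far from such an isometry. However, it does preserve the *total* energy of any $K$ orthonormal polynomials with a common small block span. Truncation is what makes this weaker property sufficient. Every singular direction in (7) has weight at most one, so the few distorted directions cannot outvote the others.

Some users may still receive a wrong update. This does little harm, because dilation never increases $T$. Wrong directions only use up rank, and the second term of (8) pays for their removal.

## 4 Exact recovery from noiseless data

Set $\delta=10^{-4}\theta$ and $\rho=R+2r\le11r/\theta$. By (3), we may assume $m\ge2K\rho\ge6K$. We allow noise with
$$\|\eta\|\le\sqrt\delta\,\nu,$$
so that the same estimates serve Section 5.

### 4.1 The regularity condition

Call a matrix polynomial $F$, with any number of columns, *flat* if $\|F\|\le1$ and $\|F(z)\|_{\rm op}\le1$ for all $|z|=1$.

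**Proposition 1.** *Under (3), with probability at least $1-e^{-c_1\theta^2m}$,*
$$\big|\|\mathcal AF\|_{\rm F}^2-\|F\|^2\big|\le\delta \tag{9}$$
*for every flat $F$ with $n$ rows, degree less than $3K$ and block rank at most $\rho$.*

The rest of Sections 4 and 5 is deterministic and assumes (9). Proposition 1 and the next two lemmas are proved in Appendix A.

For a block subspace $V$, let $\mathcal H_V=\mathcal P_{2K}\otimes V$, and let $\mathcal A_V$ be the restriction of $\mathcal A$ to $\mathcal H_V$. If $V$ contains the range of $H$, then $V$ is invariant under $\Sigma$.

**Lemma 1.** *Let $V\supseteq\operatorname{range}H$ be a block subspace of dimension at most $\rho$, and put $J=G^{-1/2}\mathcal A_V\Sigma^{1/2}$. There is an isometry $U:\mathcal H_V\to\mathbb C^m$ such that*
$$\|(J-U)B\|_{\rm F}\le2\sqrt{\delta K},\qquad \|(J-U)^*B'\|_{\rm F}\le2\sqrt{\delta K}$$
*for all contractions $B:\mathbb C^K\to\mathcal H_V$ and $B':\mathbb C^K\to\mathbb C^m$.*

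**Lemma 2.** *Let $F$ be a matrix polynomial of degree less than $2K$ and block rank at most $\rho$. Let $\tau>0$ and $\varphi=\|\mathcal AF\|_{\rm F}^2/\tau^2+3\delta$.*

*(a) At most $4\varphi m$ indices $j$ have $\|F(z_j)\|_{\rm F}>\tau$.*

*(b) If $\varphi\le1/2$, then $\|F\|\le8^K\tau$.*

We also use the Mahler measure $\mathsf M(p)=\exp\int\log|p|$, where the integral is over the unit circle with normalized measure. It is multiplicative, and $\mathsf M(p)\le\|p\|\le2^{d-1}\mathsf M(p)$ for $p\in\mathcal P_d$ [18]. Applying this to each entry of $F$ gives
$$\|\Lambda F\|\ge2^{-K-d}\|\Lambda\|\,\|F\|\qquad(\Lambda\in\mathcal P_K,\ \deg F<d). \tag{10}$$

### 4.2 Decrease of the potential

**Proposition 2.** *Every update of Algorithm 1 decreases $\Psi$ by at least $\theta/8$.*

*Proof.* Let $P_0$ project onto an $r$-dimensional block subspace containing the values of $\Sigma^{-1/2}X$. Let $V$ be the sum of the ranges of $H$, $P$ and $P_0$, so that $\dim V\le\rho$. Take $J$ and $U$ from Lemma 1. By (6),
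$$M=JL+G^{-1/2}E.$$

*Step 1: the truncated residual.* Put $W=(T+\nu^2I)^{-1/2}$ and
$$S_0=\begin{pmatrix}U\overline L\\ \nu W\end{pmatrix},\qquad S=\begin{pmatrix}M\\ \nu I\end{pmatrix}W.$$
The matrix $S_0$ is an isometry. Since $\overline L$ is a contraction and $\|W\|_{\rm op}\le1/\nu$,
$$\|S-S_0\|_{\rm F}\le\|(J-U)\overline L\|_{\rm F}+\|E\|_{\rm F}/\nu\le3\sqrt{\delta K}.$$
The polar factor $S_1$ of $S$ is an isometry nearest to $S$ in Frobenius norm [19]. Hence $\|S_1-S_0\|_{\rm F}\le6\sqrt{\delta K}$.

The isometry $\binom M{\nu I}(M^*M+\nu^2I)^{-1/2}$ has the same range as $S_1$, so the two differ by a $K\times K$ unitary factor $\Theta$. Comparing upper blocks gives
$$\|\overline M\Theta-U\overline L\|_{\rm F}\le6\sqrt{\delta K}. \tag{11}$$

*Step 2: the selected directions.* The orthogonal projection of $\Gamma$ onto $\mathcal H_V$ is $J^*\overline M$. By Lemma 1 and (11),
$$\|J^*\overline M\Theta-\overline L\|_{\rm F}\le\|(J-U)^*\overline M\Theta\|_{\rm F}+\|U^*(\overline M\Theta-U\overline L)\|_{\rm F}\le8\sqrt{\delta K}.$$
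Both $P$ and $P_0$ have range in $V$, and $P_0\overline L=\overline L$. The optimality of $P$ therefore yields
$$\|P\overline L\|_{\rm F}\ge\|P\Gamma\|_{\rm F}-8\sqrt{\delta K}\ge\|P_0\Gamma\|_{\rm F}-8\sqrt{\delta K}\ge\|\overline L\|_{\rm F}-16\sqrt{\delta K}.$$
The loop did not stop, so (11) gives $\|\overline L\|_{\rm F}\ge\sqrt{\theta K}-6\sqrt{\delta K}$. Thus
$$\|P\overline L\|_{\rm F}^2\ge0.78^2\,\theta K\ge\theta K/2.$$

*Step 3: dilation.* We have $(\Sigma')^{-1}=\Sigma^{-1/2}(I-P/2)\Sigma^{-1/2}$, so $T$ becomes $T'=T-\frac12L^*PL$. The first term of (8) changes by
$$\frac1K\log\det\!\big(I-\tfrac12\overline L^*P\overline L\big)\le-\frac{\|P\overline L\|_{\rm F}^2}{2K}\le-\frac\theta4.$$
The second term increases by $(r/R)\log2\le\theta/8$.

*Step 4: shrinkage.* The new matrix dominates $\Sigma'/\lambda$, with $\lambda\ge1$. Hence the new $T$ is at most $\lambda T'$, and the first term of (8) increases by at most $\log\lambda$. If $\lambda>1$, then at least $R$ eigenvalues of $\Sigma'$ are divided by $\lambda$, and none increases. The second term then falls by at least $\log\lambda$. So shrinkage does not increase $\Psi$. ∎

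Initially $\operatorname{tr}T=K\|X\|^2$, so concavity of the logarithm gives $\Psi(I)\le\log(1+\|X\|^2/\nu^2)$. Since $\Psi\ge0$, the number of updates is at most
$$8\theta^{-1}\log(1+\|X\|^2/\nu^2). \tag{12}$$

### 4.3 The read-out

At termination, define
$$F=K^{-1/2}\,[\,Z_l-\Lambda_lX\,]_{l\le K}.$$
This polynomial has degree less than $2K$ and block rank at most $R+r$. Since $\mathcal AH\mathcal A^*=G-I$, equation (6) gives
$$\mathcal A(Z_l-\Lambda_lX)=E\Lambda_l-G^{-1/2}M\Lambda_l.$$
The matrix $[\Lambda_l]_l$ is a contraction, and $M[\Lambda_l]_l=\nu\overline M$. The stopping rule therefore implies
$$\|\mathcal AF\|_{\rm F}\le\|\eta\|+\nu\sqrt\theta\le1.01\,\nu\sqrt\theta, \tag{13}$$
$$\sum_l\|\Lambda_l\|^2=K-\|\overline M\|_{\rm F}^2\ge(1-\theta)K. \tag{14}$$
By (13), Lemma 2 applies with $\tau=\nu$ and $\varphi\le1.03\,\theta$. In particular, $\|F\|\le8^K\nu$.

By the definition of $\widehat X$, the tuple $(\Lambda_l(\widehat X-X))_l$ is an orthogonal projection of $(Z_l-\Lambda_lX)_l$. Together with (10) and (14), this gives
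$$16^{-K}(1-\theta)K\,\|\widehat X-X\|^2\le\sum_l\|\Lambda_l(\widehat X-X)\|^2\le K\|F\|^2\le K\,64^K\nu^2.$$
This proves (5).

*Proof of Theorem 1.* Apply Lemma 2(b) to $X$ with any positive $\tau\ge2\|y\|$. It follows that $\|X\|\le2\cdot8^K\|y\|$, so $y\ne0$. By (2), the polynomial $X/(\sqrt K\|X\|)$ is flat, so (9) gives $\|y\|\le\sqrt{2K}\|X\|$.

With $\nu=128^{-K}\epsilon\|y\|$, bound (5) becomes
$$\|\widehat X-X\|\le2\sqrt{2K}\,4^{-K}\epsilon\|X\|\le\epsilon\|X\|.$$
Also $\|X\|/\nu\le2\cdot1024^K/\epsilon$, so (12) is $O(K+\log(1/\epsilon))$. ∎

## 5 Stability

*Proof of Theorem 2.* The hypothesis on $\nu$ is exactly $\|\eta\|\le\sqrt\delta\,\nu$. We have already proved (5) and (12), so only (4) remains.

Let $\kappa_j=\sum_l|\Lambda_l(z_j)|^2$. Because $[\Lambda_l]_l$ is a contraction, $\kappa_j\le K$. By (14), the average of $\kappa_j$ is at least $(1-\theta)K$. Hence $\kappa_j\ge K/2$ for all but $2\theta m$ indices.

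By Lemma 2(a) and (13), $\|F(z_j)\|_{\rm F}\le\nu$ for all but $4.12\,\theta m$ indices. At an index where both bounds hold, the projection property of least squares gives
$$\kappa_j\|\widetilde X_j-X(z_j)\|^2\le K\|F(z_j)\|_{\rm F}^2\le K\nu^2.$$
This is (4). ∎

**Corollary 1 (Recovery of the messages).** *In the demixing model, let $\theta\le1/30$. Suppose that $x_i\neq0$ and that $|h_i(z_j)|\ge\tau_i>0$ for at least $3m/4$ indices $j$. On the event of Theorem 2, one can compute $\hat x_i$ in polynomial time, without knowing $\tau_i$, such that*
$$\sin\angle(\hat x_i,x_i)\le\frac{3\sqrt2\,\nu}{\tau_i\|x_i\|}.$$

*Proof.* The $i$th blocks of $\widetilde X_1,\dots,\widetilde X_m$ span $m$ candidate lines, with an arbitrary line assigned to a zero block. In the metric $\sin\angle$, more than half of them lie within $t=\sqrt2\nu/(\tau_i\|x_i\|)$ of $x_i$.

Choose the candidate at the center of the smallest ball that contains more than half of the candidates. This ball has radius at most $2t$, and it contains a candidate within $t$ of $x_i$. The triangle inequality completes the proof. ∎

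## 6 Lower bounds

*Proof of Theorem 3.* For (a), fix the first coordinate of each $x_i$ to be one, and take each $h_i\ne0$. These parameters form an open subset of $\mathbb C^{s(K+N-1)}$, and they determine $X$ injectively. By invariance of domain, a continuous injection of this set into $\mathbb C^m$ requires $m\ge s(K+N-1)$.

For (b), index the frequencies so that $|j|\le m/2$, and let $a_{1j}$ be the first block of $a_j$. Choose a unit vector $x_1$ orthogonal to every $a_{1j}$ with $|j|\le(N-2)/2$. This is possible because there are at most $N-1$ such indices. Let
$$h_1(z)=\Big(\frac{1+z}2\Big)^{K-1}.$$
Since $h_1(1)=1$, we have $\|X\|\ge K^{-1/2}$ by (2). At every remaining frequency $|j|\ge(N-1)/2$, so
$$|h_1(z_j)|=\cos^{K-1}(\pi j/m)\le\exp\!\big(-(K-1)(N-1)^2/m^2\big).$$
Finally, the $m\times N$ Gaussian matrix with rows $a_{1j}^*$ has norm at most $C\sqrt m$ with probability at least $1-2e^{-m}$ [20]. ∎

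## 7 Discussion

Theorems 1 and 3 determine, up to a constant factor, the number of samples needed for efficient blind demixing of $K$-tap channels with complex Gaussian codes. Three questions remain.

- **Other channel models.** The convex guarantees [2–4] allow general incoherent filter subspaces, which we do not cover. Our argument uses the fact that multiplying two short filters gives another short filter.
- **Structured codes.** Randomness enters the upper bounds only through Proposition 1. Proving (9) for a Hadamard-type or modulated code would extend Theorems 1 and 2 to that code.
- **Speed.** We count exact arithmetic operations and eigendecompositions, have not optimized constants, and report no experiments. We do not know whether the same guarantee can be reached in nearly linear time.

## Appendix A Proofs for Section 4

### A.1 Proof of Proposition 1

Put $d=3K$ and $\gamma=\delta/64$, and write $\Delta(F)=\|\mathcal AF\|_{\rm F}^2-\|F\|^2$.

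**A fixed subspace: expectation.** Fix a block subspace $V$ of dimension $1\le q\le2\rho$. Let $\mathcal F_V$ be the class of flat polynomials of degree less than $d$ whose columns take values in $V$. In an orthonormal basis of $V$, the projections of the $a_j$ are independent vectors $g_j\sim\mathcal{CN}(0,I_q)$.

For $F\in\mathcal F_V$, let $\Pi(z)=F(z)F(z)^*$. On the unit circle, $\Pi$ is a trigonometric polynomial of degree less than $d$. It is therefore reproduced by the Dirichlet kernel $\mathcal D(z)=\sum_{|k|<d}z^k$. Using (2), we obtain
$$\Delta(F)=\int\operatorname{tr}\big(\Pi(z)\Xi(z)\big),\qquad \Xi(z)=\frac1m\sum_j\mathcal D(z_j\bar z)\,(g_jg_j^*-I).$$
Flatness gives $\int\operatorname{tr}\Pi\le1$ and $\operatorname{tr}\Pi(z)\le q$. Hence
$$\sup_{\mathcal F_V}|\Delta|\le\gamma+q\int\big(\|\Xi(z)\|_{\rm op}-\gamma\big)_+. \tag{15}$$

The weights $w_j=\mathcal D(z_j\bar z)/m$ are real. Since $m\ge2d$, both $\max_j|w_j|$ and $\sum_jw_j^2$ are at most $2d/m$. For a unit vector $v$, the variables $|g_j^*v|^2$ are independent standard exponentials. Bernstein's inequality and a $1/4$-net of the unit sphere of $\mathbb C^q$ [20] give
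$$\mathbb P\big(\|\Xi(z)\|_{\rm op}>t\big)\le2\cdot81^q\exp\!\big(-c\min(t^2,t)\,m/d\big).$$
For $t\ge\gamma$ we have $\min(t^2,t)\ge\gamma t$, and (3) ensures $c\gamma^2m/d\ge10q$. Integrating over $t\ge\gamma$ yields $\mathbb E(\|\Xi(z)\|_{\rm op}-\gamma)_+\le\gamma/q$. By (15),
$$\mathbb E\sup_{\mathcal F_V}|\Delta|\le2\gamma.$$

**A fixed subspace: concentration.** Define
$$f(g)=\sup_{F\in\mathcal F_V}\Big|\sqrt{1+\|\mathcal AF\|_{\rm F}^2}-\sqrt{1+\|F\|^2}\Big|.$$
Because $\|F(z)\|_{\rm op}\le1$, the function $f$ is $m^{-1/2}$-Lipschitz in $g=(g_j)_j$. Moreover,
$$2f\le\sup_{\mathcal F_V}|\Delta|\le f\,(2\sqrt2+f).$$
Thus $\mathbb Ef\le\gamma$, and Gaussian concentration gives $\mathbb P(f>2\gamma)\le e^{-\gamma^2m}$. Consequently,
$$\mathbb P\Big(\sup_{\mathcal F_V}|\Delta|>8\gamma\Big)\le e^{-\gamma^2m}. \tag{16}$$

**All subspaces.** Fix nonnegative integers $\rho_1,\dots,\rho_s$ with sum $\rho$. Let $\mathcal Q$ be the set of block-diagonal contractions with blocks of size $N\times\rho_i$. It has a $1/4$-net $\mathcal N\subset\mathcal Q$ in operator norm with at most $9^{2N\rho}$ elements.

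Apply (16) to $V=\operatorname{range}Q+\operatorname{range}Q'$ for all $Q,Q'\in\mathcal N$ and all choices of $(\rho_i)$. There are at most $(e(1+s/\rho))^\rho$ such choices. By (3), all the resulting bounds hold with probability at least $1-e^{-\gamma^2m/2}$.

On this event, let $\mathcal B$ be the Hermitian form associated with $\Delta$, and put
$$\beta=\sup|\mathcal B(QF,Q'F')|.$$
The supremum is over $Q,Q'\in\mathcal Q$ and flat $F,F'$ of degree less than $d$, with $\rho$ rows and equally many columns. It is finite, being at most $1+\max_j\|a_j\|^2$.

For $Q,Q'\in\mathcal N$ and $\iota^4=1$, the polynomial $(QF+\iota Q'F')/2$ belongs to $\mathcal F_V$. Polarization then gives $|\mathcal B(QF,Q'F')|\le32\gamma$. Replacing general $Q$ and $Q'$ by net points changes the form by at most $\beta/2$. Therefore $\beta\le64\gamma=\delta$.

Every polynomial in Proposition 1 can be written as $QF$ for some choice of $(\rho_i)$, some $Q\in\mathcal Q$ and some flat $F$. This proves (9). ∎

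### A.2 Proof of Lemma 1

Let $Z_1,\dots,Z_k\in\mathcal H_V$ be orthonormal, with $k\le K$. By (2), the polynomial $[Z_1,\dots,Z_k]/\sqrt{2K}$ is flat. So (9) gives
$$\Big|\sum_{l\le k}\big(\|\mathcal AZ_l\|^2-1\big)\Big|\le2\delta K.$$
Apply this to eigenvectors of $\mathcal A_V^*\mathcal A_V$, separately for eigenvalues above and below one. It follows that the $K$ largest values of $|\lambda_k(\mathcal A_V^*\mathcal A_V)-1|$ sum to at most $4\delta K$.

Since $\mathcal A_V\Sigma\mathcal A_V^*=\mathcal A_V\mathcal A_V^*+G-I$, we have
$$JJ^*-I=G^{-1/2}(\mathcal A_V\mathcal A_V^*-I)G^{-1/2}.$$
Ostrowski's theorem [19, Theorem 4.5.9] states that if $A$ is Hermitian and $S$ is invertible, then $\lambda_k(SAS^*)=t_k\lambda_k(A)$, where $t_k$ lies between the extreme eigenvalues of $SS^*$. Here $G\succeq I$, so $0<t_k\le1$. As $\dim\mathcal H_V\le m$, the matrix $\Omega=J^*J$ satisfies
$$|\lambda_k(\Omega)-1|\le|\lambda_k(\mathcal A_V^*\mathcal A_V)-1|\quad\text{for every }k,$$
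with eigenvalues in decreasing order.

Write $J=U\Omega^{1/2}$ with $U$ an isometry. For a contraction $B$ with $K$ columns, $\|(\Omega^{1/2}-I)B\|_{\rm F}^2$ is at most the sum of the $K$ largest eigenvalues of $(\Omega^{1/2}-I)^2$. Since $(\sqrt t-1)^2\le|t-1|$, this sum is at most $4\delta K$. Both claims now follow from
$$J-U=U(\Omega^{1/2}-I),\qquad (J-U)^*=(\Omega^{1/2}-I)U^*.\qquad∎$$

### A.3 Proof of Lemma 2

Define $T_F$ by $\langle\Lambda,T_F\Lambda\rangle=\|\Lambda F\|^2$ for $\Lambda\in\mathcal P_K$, and put
$$\phi=\frac1K\operatorname{tr}\big(T_F(T_F+\tau^2I)^{-1}\big).$$
Let $\Lambda_1',\dots,\Lambda_K'$ be the columns of $(T_F+\tau^2I)^{-1/2}$. Their Christoffel function is
$$\kappa(z)=\sum_l|\Lambda_l'(z)|^2=\max\big\{|\Lambda(z)|^2:\ \|\Lambda F\|^2+\tau^2\|\Lambda\|^2\le1\big\}.$$
Write $\sigma(z)=\|F(z)\|_{\rm F}$. By (2), on the unit circle,
$$\tau^2\kappa\le K,\qquad \kappa\sigma^2\le3K. \tag{17}$$
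Averaging over the $m$ frequencies gives
$$\frac1m\sum_j\kappa(z_j)\sigma(z_j)^2=K\phi,\qquad \frac1m\sum_j\tau^2\kappa(z_j)=K(1-\phi). \tag{18}$$

By (17) and (18), the polynomial $F'=[\Lambda_l'F]_l/\sqrt{3K}$ is flat, with $\|F'\|^2=\phi/3$ and
$$\|\mathcal AF'\|_{\rm F}^2\le\frac{\|\mathcal AF\|_{\rm F}^2}{3\tau^2}.$$
It has degree less than $3K$ and block rank at most $\rho$. Hence (9) gives $\phi\le\varphi$.

For (a), apply Markov's inequality to the nonnegative quantities $K-\tau^2\kappa$ and $\kappa\sigma^2$. Outside a set of at most $4\phi m$ frequencies, we have $\tau^2\kappa\ge K/2\ge\kappa\sigma^2$, and so $\sigma\le\tau$.

For (b), $\phi\le1/2$ forces an eigenvalue of $T_F$ to be at most $\tau^2$. Thus some unit $\Lambda$ satisfies $\|\Lambda F\|\le\tau$, and (10) gives $\|F\|\le8^K\tau$. ∎
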